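\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\M}{\mathcal{M}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Classification of regular Cayley maps for dihedral groups\\ on all closed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify and count the flag-transitive embeddings of simple graphs, orientable or not, that admit a dihedral group acting regularly on the vertices. This answers a question of Yu and Zeng.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite, connected and simple. By a \emph{map} we mean a cellular embedding of a graph in a closed surface, which may be non-orientable. A map is \emph{regular} if its automorphism group is transitive on flags. On an orientable surface this means that the map is orientably regular and reflexible.

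Let $H$ be a finite group and let $X$ be an inverse-closed generating set of $H$ with $1\notin X$. Arrange $X$ in a cycle $(x_0,\ldots,x_{d-1})$, and declare the elements of some inverse-closed subset of $X$ to be \emph{twisted}. Use the cycle as the rotation at every vertex of the Cayley graph, and give the edge $\{g,gx\}$ a half-twist when $x$ is twisted. The resulting embedding is an \emph{unoriented Cayley map} for $H$. These are exactly the maps on which $H$ acts as a group of automorphisms regularly on the vertices \cite{KwK,JSW}. When nothing is twisted we get a Cayley map in the classical sense: the surface is orientable and $H$ preserves the orientation.

Two unoriented Cayley maps for $H$ are \emph{equivalent} if an automorphism of $H$ takes one cycle to the other or to its reverse, and respects the twists. The \emph{Petrie dual} $\M^P$ of $\M$ is obtained by exchanging twisted and untwisted generators. It has the same automorphism group as $\M$.

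Among classical Cayley maps, the orientably regular ones for cyclic groups were found by Conder and Tucker \cite{CT}. For dihedral groups, Wang and Feng \cite{WF} found the balanced ones, and Kov\'acs and Kwon found first the reflexible ones \cite{KK1} and then all of them \cite{KK2}. These results require an orientable surface and an orientation-preserving group. Without this requirement one is led to exact products of two dihedral groups. Such products were studied by Hu and Yu \cite{HY} and by Yu and Zeng, who ask for a classification of all regular unoriented Cayley maps for dihedral groups \cite[Question~7.1]{YZ}. Our main theorem provides it.

For $n\ge2$ let $D_n=\gen{a,b\mid a^n=b^2=(ab)^2=1}$, and write $z=a^{n/2}$ when $n$ is even. A periodic sequence stands for the cycle given by its least period, and a bar marks a twisted generator.

\begin{theorem}\label{main}
An unoriented Cayley map for $D_n$ is regular if and only if it or its Petrie dual is equivalent to a map in the following list. In $\M_1,\ldots,\M_6$ nothing is twisted.
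\begin{enumerate}
\item[$\M_1$:] $x_{2i}=a^{i(\ell+1)}b$, $x_{2i+1}=a^{i(\ell+1)+1}b$, where $\ell^2\equiv1\pmod n$.
\item[$\M_2$:] $x_{2i}=a^{2i}b$, $x_{2i+1}=a^{2i+1}$, where $n$ is even.
\item[$\M_3$:] $x_{2i}=a^{2i}z^ib$, $x_{2i+1}=a^{2i+1}$, where $8\mid n$.
\item[$\M_4$:] $(a^{-1},a,b,a^2b)$, where $3\mid n$.
\item[$\M_5$:] $(b,a,a^{-1},a^2zb,a^{-1}z,az)$, where $n\equiv4\pmod 8$.
\item[$\M_6$:] $(a,b,a^2zb,a^{-1},a^2b,zb)$, where $n\equiv2\pmod 4$.
\item[$\M_7$:] The sequence of $\M_1$, where $\gcd(\ell+1,n)>1$, with the terms $x_{2i+1}$ twisted.
\item[$\M_8$:] $x_{2i}=a^{i(\ell+1)}z^ib$, $x_{2i+1}=a^{i(\ell+1)+1}b$, with the terms $x_{2i+1}$ twisted, where $8\mid n$, $\ell^2\equiv1\pmod n$ and $\ell\equiv1\pmod4$.
\item[$\M_9$:] The sequence of $\M_2$, with the terms $x_{2i+1}$ twisted.
\item[$\M_{10}$:] $x_{2i}=a^{2i(\ell+1)-1}b^{i+\delta}$, $x_{2i+1}=a^{2i(\ell+1)+1}b^{i+\delta}$, with the terms in $\gen a$ twisted, where $4\mid n$, $\ell^2\equiv1\pmod{n/4}$ and $\delta\in\{0,1\}$.
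\item[$\M_{11}$:] $(b,a^fb,\overline{zb},\overline{a^fzb})$, where either $f=1$ and $6\mid n$, or $f=2$ and $n\equiv6\pmod{12}$.
\item[$\M_{12}$:] $(\overline{b},a^{3m+f}b,a^mb,\overline{a^fb},a^{3m}b,a^{m+f}b)$, where $m$ is odd and $(n,f)$ is $(4m,4)$, $(8m,4)$ or $(8m,8)$.
\end{enumerate}
\end{theorem}

The families $\M_1,\ldots,\M_6$ form the list of \cite{KK1}. Inequivalent Cayley maps can be isomorphic as maps, and the second theorem takes this into account.

\begin{theorem}\label{count}
Let $n\ge2$ have exactly $r$ distinct odd prime divisors, and let $2^e$ be the largest power of $2$ dividing $n$. If $3\nmid n$, then the numbers of isomorphism classes of regular maps with a vertex-regular group $D_n$ are as follows.
\[
\begin{array}{l|cccccc}
e&0&1&2&3&4&\ge5\\ \hline
\text{all}&2^{r+1}-1&2^{r+1}+1&5\cdot2^r&11\cdot2^r+2&12\cdot2^r-2&14\cdot2^r-2\\
\text{non-orientable}&2^r-1&1&0&0&0&0
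\end{array}
\]
If $3\mid n$, add $2$ to the first row and $1$ to the second. The non-orientable maps are $\M_7$ and $\M_4^P$ with $n$ odd, $\M_6^P$, and $\M_{11}$ with $f=1$.
\end{theorem}

In particular, $D_n$ has a non-orientable regular Cayley map if and only if $4\nmid n$ or $3\mid n$. Many of the underlying graphs are complete bipartite graphs or wreath graphs, whose regular embeddings have been studied in their own right \cite{KwK2,W}. The only earlier result used in our proofs is that $\M_1,\ldots,\M_6$ are regular.

\section{Preliminaries}

Write $D=D_n$, $A=\gen a$ and $B=D\setminus A$. Let $\M$ be an unoriented Cayley map for $D$ with cycle $(x_0,\ldots,x_{d-1})$, where $d\ge3$. Subscripts lie in $\ZZ_d$, and $c(i)$ is defined by $x_{c(i)}=x_i^{-1}$. The flags of $\M$ are the triples $(g,i,\eta)\in D\times\ZZ_d\times\{\pm1\}$. The three flags adjacent to $(g,i,\eta)$ are
\[
(g,i,-\eta),\qquad (g,i+\eta,-\eta),\qquad (gx_i,c(i),\pm\eta),
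\]
with the plus sign exactly when $x_i$ is twisted.

Suppose that $\M$ is regular. The group $G=\Aut(\M)$ is faithful on the vertices and contains $D$, acting by left multiplication. The stabilizer $K$ of the vertex $1$ is dihedral of order $2d$, with $G=DK$ and $D\cap K=1$. We identify $K$ with its action on subscripts. It consists of the powers of $\rho:i\mapsto i+1$ and the \emph{reflections} $\sigma_k:i\mapsto k-i$, and $\sigma_k\sigma_l=\rho^{k-l}$. When $d$ is even we put $h=d/2$ and $\pi=\rho^h$.

Exactly two automorphisms interchange the ends of the edge $\{1,x_i\}$, namely the half-turn $t_i$ and $t_i'=t_i\sigma_{2i}$. Both are involutions. We call them the \emph{reversers at $i$}, of \emph{sign} $+$ and $-$ respectively. Petrie duality exchanges the signs. For $\kappa\in K$ we have $\kappa t_i\kappa^{-1}=t_{\kappa(i)}$ and $\kappa t'_i\kappa^{-1}=t'_{\kappa(i)}$. Comparing the images of a flag gives
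\begin{equation}\label{basic}
x_i=t_i'\sigma_{i+c(i)}\ \text{ if $x_i$ is untwisted},\qquad
x_i=t_i\sigma_{i+c(i)}\ \text{ if $x_i$ is twisted}.
\end{equation}
Thus an involution $x_i$ equals $t_i$ if it is untwisted and $t_i'$ if it is twisted. There is a converse.

\begin{lemma}\label{criterion}
Let $\M$ be any unoriented Cayley map for $D$ of valency $d\ge3$. Suppose that $D$ and the dihedral group $K$ on $\ZZ_d$ are embedded in a common group with $D\cap K=1$. Suppose that this group has an involution $t_0$ commuting with $\sigma_0$ such that \eqref{basic} holds with $t_i=\rho^it_0\rho^{-i}$ and $t_i'=t_i\sigma_{2i}$. Then $\M$ is regular.
\end{lemma}

\begin{proof}
We have $KX\subseteq XK$, so $DK$ is a group. Identify $(g,i,1)$ with $g\rho^i$ and $(g,i,-1)$ with $g\rho^i\sigma_0$. The three adjacencies become right multiplication by $\sigma_0$, $\sigma_1$ and $t_0'$. Left multiplication by $DK$ commutes with them and is transitive.
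\end{proof}

We shall use three simple facts about a regular $\M$ without comment. If $\kappa\in K$ and $\kappa x_i\kappa^{-1}\in D$, then $\kappa x_i\kappa^{-1}=x_{\kappa(i)}$. Two elements of $A$ that are conjugate in $G$ generate the same subgroup. If a subgroup of $K$ normalizes a cyclic group, then its derived subgroup centralizes that group.

\section{The inverting reflection}

In this section $\M$ is regular, $d\ge3$, and $J=\{j: x_j\in A\}$ is non-empty. Our aim is the following.

\begin{prop}\label{invert}
Some reflection $s\in K$ inverts $A$ and normalizes $D$.
\end{prop}

For classical Cayley maps, $s$ is the partially inverting reflection of Kov\'acs and Kwon \cite{KK1}. Their proof rests on classification results for orientably regular maps, so we need a different one.

It suffices to find a reflection that inverts $A$. Indeed, such a reflection acts on the vertices by $a^i\mapsto a^{-i}$, $a^ib\mapsto a^{k-i}b$ for some $k$, and this is an automorphism of $D$. For $j\in J$ put $s_j=\sigma_{j+c(j)}$. By \eqref{basic}, $s_j$ inverts $x_j$. This settles $n=2$, so \emph{we assume $n\ge3$ for the rest of the section}. Call a subscript $j$ \emph{antipodal} if $j\in J$, $d$ is even and $c(j)=j+h$.

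\begin{lemma}\label{first}
Let $j\in J$.
\begin{enumerate}
\item[(1)] $C_K(x_j)\le\gen{\sigma_{2j}}$, and a reflection normalizing $\gen{x_j}$ is $s_j$ or $s_j\pi$.
\item[(2)] If $j$ is not antipodal, then $s_j$ normalizes $D$, and $s_k\in\{s_j,s_j\pi\}$ for all $k\in J$.
\item[(3)] If $j$ is antipodal, then $x_j$ is centralized by $\sigma_{2j}$, is inverted by $\pi$, and has even order.
\end{enumerate}
For odd $d$ the alternatives involving $\pi$ are omitted.
\end{lemma}

\begin{proof}
(1) An element of $C_K(x_j)$ fixes $j$. The derived subgroup of $N_K(\gen{x_j})$ consists of rotations centralizing $x_j$, so it is trivial. Hence this normalizer centralizes $s_j$.

(2) The normalizer in $G$ of the set $\{x_j,x_j^{-1}\}$ contains $D$. Its intersection with $K$ preserves $\{j,c(j)\}$ and therefore equals $\gen{s_j}$. So $D$ has index $2$ in it. Thus $s_j$ normalizes $D$, $A$ and every $\gen{x_k}$ with $k\in J$, and (1) applies.

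(3) Here $s_j=\sigma_{2j}\pi$, so the first two claims follow from \eqref{basic}. Both reversers at $j$ then invert $x_j$ and take the vertex $x_j^i$ to $x_j^{1-i}$. If $x_j$ had odd order, both would fix a vertex. But an element of $X\cap B$ is conjugate to one of them and fixes no vertex.
\end{proof}

\begin{lemma}\label{pi}
Let $d$ be even.
\begin{enumerate}
\item[(1)] If $k$ is antipodal and $s_j\ne s_k$ for all non-antipodal $j\in J$, then $\pi$ normalizes $D$.
\item[(2)] If $\pi$ normalizes $D$, then the elements $x_ix_{i+h}^{-1}$ all generate the same subgroup $Y\ne1$ of $A$. This subgroup is normal in $G$ and is inverted by $\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $k=0$, so that $s_j=\sigma_0$ for all non-antipodal $j\in J$. We show that $\pi x_i\pi\in D$ for each $i$. For antipodal $i$ this follows from Lemma~\ref{first}(3). For the other $i$ define a reverser $u_i$ by $u_i=x_i$ if $i\notin J$ and $u_i=x_i\sigma_0$ if $i\in J$. It inverts $x_0$ in the first case and centralizes $x_0$ in the second. As $x_0^2\ne1$, the equality $\pi u_i\pi=u_{i+h}$ implies that $i$ and $i+h$ fall in the same case, and hence that $\pi x_i\pi=x_{i+h}$.

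Suppose that $\pi u_i\pi\ne u_{i+h}$. The product of these two reversers is $\sigma_{2i}$, which therefore normalizes $\gen{x_0}$. Since $i\ne0,h$, we get $2i=h$. Now $\sigma_0$ interchanges $i$ and $i+h$, which are not antipodal, so neither lies in $J$. Both reversers then invert $x_0$. So $\sigma_h$ centralizes $x_0$, a contradiction.

(2) Write $x_i=t_i\kappa$ with $\kappa\in K$. Then $x_{i+h}=\pi x_i\pi=t_{i+h}\kappa$, so $x_ix_{i+h}^{-1}=t_it_{i+h}$. These elements lie in $A$, form one conjugacy class under $K$, and are inverted by $\pi$.
\end{proof}

\begin{lemma}\label{central}
$X\cap A$ does not consist of a single involution.
\end{lemma}

\begin{proof}
Suppose that $J=\{0\}$ and $x_0=z$. By Petrie duality let $x_0=t_0$. Every $x_k$ is a reverser commuting with $t_0$.

First, $x_1$ and $x_2$ do not commute. For $d=3$ this holds because $D$ is non-abelian. For $d>3$ we would otherwise have $x_2=x_1z$. The vertices $x_1,x_2$ would be adjacent, hence so would $x_2,x_3$, giving $x_3=x_2z=x_1$.

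Suppose that $x_k=t_k'$ for some $k$. Then $t_kt_0t_k=t_{2k}$, so $t_0t_{-k}t_0=t_k$ and
\[
t_k't_{2k}'t_k'=t_kt_0t_{-k}\sigma_0=t_0'\notin D.
\]
Hence $x_{2k}=t_{2k}$. Conjugating $[t_k',t_0]=1$ by $\sigma_{2k}$ shows that $x_{2k}$ commutes with $x_k$.

It follows that $x_1=t_1$, so $t_i$ commutes with $t_{i+1}$ for all $i$. Therefore $x_2=t_2'$, and $x_4=t_4$ commutes with $x_2$. Also $x_2x_1x_2=t_3$, so $x_3=t_3\in B$ and $d\ge4$. If $d>4$, then $x_4\in B$ commutes with two further elements $x_2,x_3$ of $B$, which is impossible. If $d=4$, then $t_2t_0t_2=t_4=t_0$, so $t_1$ commutes with $t_3$ and $t_1t_3=z=t_0$. Conjugation by $\rho^2$ gives $t_2=t_0$, which is absurd.
\end{proof}

\begin{lemma}\label{antipodal}
If every $j\in J$ is antipodal, then $A=\gen{x_j}$ for $j\in J$.
\end{lemma}

\begin{proof}
Let $0\in J$. By Lemma~\ref{pi}, $\gen{x_j^2}=Y$ for all $j\in J$. These $x_j$ have even order, so they generate the same subgroup. Thus $\sigma_{2j}$ centralizes $x_0$, and $J=\{0,h\}$. The image of $x_0$ in $D/Y$ is a central involution, and we must show that $|A:Y|=2$. This is clear if $h=2$, since then $D/Y$ is generated by the images of $x_0$ and $x_1$.

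Let $h\ge3$. The group $G$ permutes the $Y$-orbits on vertices. So $Yx_i=Yx_k$ implies $Yx_0=Yx_{k-i}$ and $k-i\in J$. Hence $Yx_0,\ldots,Yx_{h-1}$ are distinct involutions. The subgroup $L=Y\gen\pi$ is normal in $G$, because $x_i\pi x_i^{-1}\pi\in Y$. The groups $D/Y$ and $K/\gen\pi$ embed in $G/L$ with trivial intersection, and \eqref{basic} holds there with subscripts modulo $h$. By Lemma~\ref{criterion} the cycle $(Yx_0,\ldots,Yx_{h-1})$, with the inherited twists, gives a regular map. If $|A:Y|\ge3$, this contradicts Lemma~\ref{central}.
\end{proof}

\begin{lemma}\label{same}
If some $j\in J$ is not antipodal, then $s_k=s_j$ for all $k\in J$.
\end{lemma}

\begin{proof}
Otherwise $s_k=s_j\pi$ for some $k\in J$. Then $\pi$ normalizes $D$: use Lemma~\ref{first}(2) if $s_k=s_l$ for some non-antipodal $l\in J$, and Lemma~\ref{pi}(1) if not. Let $\pi a\pi=a^\nu$. The group $Y=\gen{x_j^{1-\nu}}=\gen{x_k^{1-\nu}}$ is inverted by $s_j$, by $s_k$ and by their product, so $|Y|=2$. Hence the $2$-parts of $x_j$ and $x_k$ have the same order and generate the same subgroup. This subgroup is inverted by $s_j$ and $s_k$, so it is centralized by $\pi$. But then $x_j^{1-\nu}$ has odd order, a contradiction.
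\end{proof}

\begin{proof}[Proof of Proposition~\ref{invert}]
By Lemmas~\ref{antipodal} and~\ref{same} we may assume that some $j\in J$ is not antipodal and that all $s_k$ equal one reflection $s$, which normalizes $D$. We can choose $j$ with $x_j^2\ne1$. For if not, then $x_j=z$, and by Lemma~\ref{central} there is an antipodal $k$. Then $z\in\gen{x_k}$ is centralized by $\pi$, contrary to Lemma~\ref{first}(1).

Write $x=x_j$ and $k^*=s(k)$, so that $2j\ne2j^*$. Put $u_k=x_ks$ for $k\in J$ and $u_k=x_k$ otherwise. Then $u_k$ is a reverser at $k$, of sign $\eps(k)$ say. It inverts $x$, and $su_ks=u_{k^*}$. The centralizer of $x$ in $D\gen s$ is $C=A\cup Bs$. It meets $K$ trivially and is generated by the elements $g_k=u_ks$, which satisfy $g_{k^*}=g_k^{-1}$ and $g_kg_l^{-1}=u_ku_l$. It suffices to prove that $C$ is abelian. If $d\le4$, then $C$ is generated by $x$ and one other $g_k$, and we are done. Let $d\ge5$.

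\medskip\noindent\emph{Step 1. Either $\eps$ has period $2$, or $d=6$ and $\eps$ has period $3$.}
Since $u_k$ inverts $u_js$, we have $u_ku_j=u_{j^*}u_{k^*}$. We claim that
\begin{equation}\label{shift}
2k\ne2j^*\ \text{ and }\ \eps(k+i)=\eps(k)\quad\Longrightarrow\quad\eps(j+i)=\eps(j).
\end{equation}
Conjugate the relation by $\rho^i$. If the conclusion fails, the left side lies in $C\sigma_{2(j+i)}$. The right side is a product of reversers at $p=j^*+i$ and $q=k^*+i$. Moving reflections to the right, we see that such a product lies in $C\kappa$, where $\kappa$ is a rotation, $\sigma_{2p}$ or $\sigma_{2q}$. So $2j=2j^*$ or $2j=2k^*$, and both are excluded. This proves \eqref{shift}.

Let $E=\{k:\eps(k)=\eps(j)\}$, and let $P\le\ZZ_d$ be the group of periods of $\eps$. Then $E=E^*$, and \eqref{shift} gives
\[
E\subseteq(j+P)\cup\{k:2k=2j^*\}.
\]
Also \eqref{shift} applies to at least one of $k=j\pm1$, and shows that no two consecutive subscripts lie outside $E$. In particular $|E|\ge d/2$. If $|P|\ge3$, then $E=j+P$, so $2\in P$. If $|P|=1$, then $E=E^*$ forces $E=\{j,j^*\}$, which is too small. If $|P|=2$, then $|E|=4$ and $d\in\{6,8\}$. For $d=8$ the signs would alternate, giving $|P|=4$. This completes Step 1.

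\medskip\noindent\emph{Step 2. $C$ is abelian.}
Suppose not. Then $Z=Z(C)$ lies in $A$, and $g_k\in Z$ exactly when $k\in J$. The group $\bar C=C/Z$ is not cyclic. For $k\notin J$ the element $g_k^2$ commutes with $A$ and $g_k$. Hence $\bar g_k^2=1$ and $\bar g_{k^*}=\bar g_k$ for all $k$.

Suppose that $d=6$ and $\eps$ has period $3$. Then $\pi$ permutes the $g_k$, so $J=J+3$ contains $j,j^*,j+3,j^*+3$. For the remaining two subscripts $k,k+3$, the element $u_ku_{k+3}=t_kt_{k+3}$ lies in $A$ and is conjugate to $u_ju_{j+3}\in Z$. So it lies in $Z$, and $\bar C$ is cyclic, a contradiction.

Thus $\eps$ has period $2$, and $\rho^2$ normalizes $U=\gen{u_k: k\in\ZZ_d}$ and $U^+=U\cap C$. As $C=U^+\gen x$, we have $\bar C\cong U^+/Z(U^+)$. So $\rho^2$ induces an automorphism of $\bar C$ with $\bar g_k\bar g_l\mapsto\bar g_{k+2}\bar g_{l+2}$. Taking $l=k^*$ gives $\bar g_{k+2}=\bar g_{k-2}$. The $\bar g_k$ take at least three values, one of them trivial. Therefore $4\mid d$ and, after a shift of subscripts, $s=\sigma_0$. The three values are $\bar g_0$, $\bar g_1=\bar g_3$ and $\bar g_2$.

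Since $U\cap K\le\gen s$ and $\rho^2$ does not commute with $s$, we have $s\notin U$. So $|C:U^+|=2$ and $x\notin U^+$. It follows that $|A:\gen x|$ is odd, and hence so is the order of $\bar A=A/Z$.

If $j$ is even, then $\rho^2$ takes the involution $\bar g_j\bar g_1$ to $\bar g_{j+2}\bar g_3\in\bar A$, a contradiction. If $j$ is odd, then $w_k=u_ku_{k+2}$ lies in $A$ for all $k$, and in $Z$ for odd $k$. The conjugate $\rho w_k\rho^{-1}$ equals $w_{k+1}$ if $\eps$ is constant, and $w_{k-1}^{-1}\rho^{-4}$ if $\eps$ alternates. In both cases $w_0w_2^{-1}$ is conjugate to an element of $Z$, so it lies in $Z$. As $\bar w_2=\bar w_0^{-1}$, we get $\bar w_0^2=1$ and thus $\bar w_0=1$. Hence $\bar g_0=\bar g_2$, a final contradiction.
\end{proof}

\section{Proof of Theorem~\ref{main}}

If $d=2$, the cycle is $(b,ab)$ up to equivalence. Every choice of twists gives a cycle on the sphere or the projective plane, which is regular. These maps are $\M_1$, $\M_1^P$ and $\M_7$ with $\ell=-1$. From now on $d\ge3$.

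\begin{lemma}\label{exist}
All maps listed in Theorem~\ref{main} are regular.
\end{lemma}

\begin{proof}
By the main theorem of \cite{KK1}, the classical Cayley maps $\M_1,\ldots,\M_6$ are orientably regular and reflexible. For the others we use Lemma~\ref{criterion}.

\medskip\noindent\emph{$\M_7$ and $\M_8$.} Put $\lambda=-\ell$, and put $\mu=\lambda$ or $\mu=\lambda+n/2$ respectively. The valency is $2h$, where $h$ is the order of $\ell+1$ in $\ZZ_n$. This $h$ divides $n$, $\lambda+1$ and $\mu+1$, and $4\mid h$ for $\M_8$. Define automorphisms of $D$ by $\sigma_0:a\mapsto a^\lambda$, $x_0\mapsto x_0$ and $\sigma_2:a\mapsto a^\mu$, $x_1\mapsto x_1$. Then $\phi=\sigma_2\sigma_0$ acts by
\begin{equation}\label{phi}
a^ib\mapsto a^{\lambda\mu i+1-\mu}b,
\end{equation}
so it takes $x_k$ to $x_{k+2}$, and $\sigma_0,\sigma_2$ act on subscripts as their names indicate. The group $H=D\rtimes\gen{\sigma_0,\sigma_2}$ is presented on the involutions $x_0,x_1,\sigma_0,\sigma_2$, with $a=x_1x_0$, by
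\[
[x_0,\sigma_0]=[x_1,\sigma_2]=\phi^h=a^n=1,\qquad\sigma_0a\sigma_0=a^\lambda,\qquad\sigma_2a\sigma_2=a^\mu.
\]
The substitution $\sigma_0\leftrightarrow\sigma_2$, $x_0\mapsto x_1\sigma_2$, $x_1\mapsto x_0\sigma_0$ takes $a$ to $\hat a=a^{-\lambda}\phi^{-1}$. It preserves the relations exactly when
\begin{equation}\label{theta}
\hat a^n=1,\qquad\hat a^{\lambda+1}=a^{-\mu(\lambda+1)},\qquad\hat a^{\mu+1}=a^{-(\mu+1)}.
\end{equation}
Now $[a,\phi]=1$ for $\M_7$ and $[a,\phi]=z$ for $\M_8$. So $\hat a^k=a^{-\lambda k}=a^{-\mu k}$ whenever $h\mid k$, and \eqref{theta} follows. The substitution is therefore an involutory automorphism $\sigma_1$ of $H$. Apply Lemma~\ref{criterion} in $H\rtimes\gen{\sigma_1}$ with $t_0=x_0$.

\medskip\noindent\emph{$\M_9$ and $\M_{10}$.} Let $N=(\gen a\times\gen w)\rtimes\gen s$, where $w$ and $s$ are involutions and $s$ acts by inversion. Embed $D$ by $b=ws$. Put $t_k=x_k$ if $x_k\in B$ and $t_k=x_ks$ if $x_k\in A$. Then $N=U\rtimes\gen s$, where $U$ is generated by the $t_k$, and $s$ permutes the $t_k$ as $\sigma_0$ or $\sigma_1$ respectively. The products $t_{k+1}t_k$ are alternately $\alpha$ and $\beta$, where $\alpha=\beta=aw$ for $\M_9$, and $\alpha=a^2$, $\beta=a^{2\ell}w$ for $\M_{10}$. In the latter case the abelian group $\gen{\alpha,\beta}$ has defining relations
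\begin{equation}\label{ten}
\alpha^{n/2}=1,\qquad\beta^2=\alpha^{2\ell},
\end{equation}
and these remain true when $\alpha$ and $\beta$ are exchanged. So in both cases $t_k\mapsto t_{k+1}$ extends to an automorphism of the generalized dihedral group $U$. Apply Lemma~\ref{criterion} in $U\rtimes K\ge N$.

\medskip\noindent\emph{$\M_{11}$.} Let $V=\ZZ_2^3$ have basis $v_i$, $i\in\ZZ_3$. Let the infinite dihedral group $\gen g\rtimes\gen{\sigma_1}$ act by $gv_ig^{-1}=v_{i+1}$ and $\sigma_1v_i\sigma_1=v_{-i}$, and let $\Gamma$ be the semidirect product. Put $w=v_0v_1v_2$, $\sigma_0=v_1$ and $t_0=g^{-1}\sigma_1$. Then $K=\gen{\sigma_0,\sigma_1}$ has order $8$, $t_0$ commutes with $\sigma_0$, and
\[
t_1=g\sigma_1,\qquad t_2'=wt_0,\qquad t_3'=wt_1.
\]
Since $3\mid n$, the subgroups $\gen{g^nw}$ and $\gen{g^n}$ are normal. Factor out the first if $f=1$ and the second if $f=2$. Then $\gen{g^2,w}$ is cyclic of order $n$, its subgroup $\gen{g^2}$ has index $f$, and $D=\gen{t_0,t_1,w}$ meets $K$ trivially, as required.

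\medskip\noindent\emph{$\M_{12}$.} Let $R$ be generated by involutions $p_0,p_1,p_2$ whose pairwise commutators all equal one central element $\zeta$. Take $\zeta=1$ and $|R|=8$ if $n=4m$, and take $\zeta$ of order $2$ and $|R|=16$ if $n=8m$. Put $p_{k+3}=\xi p_k$, where $\xi=\zeta$ if $(n,f)=(8m,4)$ and $\xi=1$ otherwise. Let $Q$ be dihedral of order $2m$, generated by involutions $q_0,q_1$ (equal if $m=1$), and put $q_{k+2}=q_k$. Then $K$ acts on $R\times Q$ by permuting subscripts.

In $(R\times Q)\rtimes K$ put $t_k=p_kq_k$. Let $x_k=t_k'$ if $3\mid k$ and $x_k=t_k$ otherwise. The element $\gamma=x_2x_0=p_2p_0\sigma_0$ has square $p_4p_2$ and order $n/m$, and it commutes with $\omega=x_3x_0=\xi q_1q_0$. Moreover $x_4=\gamma^3x_0$, $x_5=\omega x_2$ and $x_1=\omega x_4$. The group $\gen{\gamma,\omega}=\gen\gamma\times\gen{q_1q_0}$ is cyclic of order $n$, and has a generator $a$ with $\gamma=a^m$ and $\omega=a^f$. Finally, let $D=\gen{a,x_0}$. Looking at $Q$-components gives $D\cap K\le\gen\gamma$. The involution of $\gen\gamma$ lies in $R$, so $D\cap K=1$.
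\end{proof}

Now let $\M$ be any regular unoriented Cayley map for $D$. We distinguish two cases.

\medskip\noindent\emph{Case I: $X\subseteq B$.} Put $u_k=x_k$ and $C=A$.

\medskip\noindent\emph{Case II: $X\cap A\ne\emptyset$.} Take $s$ from Proposition~\ref{invert}. Put $u_k=x_k$ if $x_k\in B$ and $u_k=x_ks$ if $x_k\in A$, and let $C=A\cup Bs$.

\medskip
In both cases $u_k$ is a reverser at $k$, whose sign we denote by $\eps(k)$. The group $C$ is abelian, meets $K$ trivially, contains all $u_ku_l$, and is inverted by every $u_k$. By \eqref{basic}, an element $x_k\in B$ is twisted exactly when $\eps(k)=-$, and an element $x_k\in A$ exactly when $\eps(k)=+$.

\begin{lemma}\label{patterns}
Up to a shift of subscripts and Petrie duality, one of the following holds:
\begin{enumerate}
\item[(a)] $\eps(k)=+$ for all $k$;
\item[(b)] $d$ is even and the signs alternate;
\item[(c)] $d=4$, the signs are $(+,+,-,-)$, and $(u_1u_3)^2=1$;
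\item[(d)] $d\in\{3,6\}$, $\eps(k)=-$ exactly when $3\mid k$, and $u_5u_0u_5=u_1u_2u_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\eps$ is neither constant nor alternating, we may assume that it begins $+,+,-$. Conjugating $u_0u_1u_2=u_2u_1u_0$ by $\rho$ gives $t_1t_2t_3'=t_3't_2t_1$. We write both sides as an element of $Cu_0$ times an element of $K$; such an expression is unique. The left side is $u_1u_2u_1\rho^{-2}$.

If $\eps(3)=-$, the right side is $u_3u_2u_3\rho^2$, and (c) follows. If $\eps(3)=+$, it is $u_3t_4t_5\sigma_6$. Were $\eps(4)=-$, this would equal $u_3u_4u_3\rho^2$, giving $d=4$ and $\eps(4)=\eps(0)=+$. So $\eps(4)=+$. The factor in $K$ must be a rotation, so $\eps(5)=-$ and the right side is $u_3u_4u_5\rho^4$. Hence $d\mid6$, and subtracting $2$ from all subscripts gives (d).
\end{proof}

In Case II we write $C$ additively and put $g_k=u_ks$. The group $C$ is regular on the vertices and is generated by the $g_k$, which are distinct and non-zero. We have
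\[
u_ku_l=g_k-g_l,\qquad g_{s(k)}=-g_k,\qquad\eps(s(k))=\eps(k).
\]
Also $x_k=g_k$ if $g_k\in A$ and $x_k=g_ks$ otherwise, and both possibilities occur. If $d$ is even and $s=\sigma_0$, then $g_0$ and $g_h$ are distinct involutions, and we choose the origin so that $g_0\notin A$.

Let $C_0$ be generated by the differences $g_k-g_l$, so that $|C:C_0|\le2$. If $C_0=C$, then the group generated by the $u_k$ meets $K$ in $\gen s$, so every rotation permuting the $u_k$ commutes with $s$. Hence in (a), and in (b) with $d>4$, the subgroup $C_0$ has index $2$ and contains no $g_k$.

In the next lemma, Case I is the balanced case of \cite{WF,KK1}. Case II is closely related to the anti-balanced maps for abelian groups in \cite{CJT}.

\begin{lemma}\label{a}
In {\rm(a)}, $\M$ is equivalent to $\M_1$ in Case I, and to $\M_9$ or $\M_{10}$ in Case II.
\end{lemma}

\begin{proof}
\emph{Case I.} The group $K$ normalizes $D$ and every subgroup of $A$. So $\sigma_0$ and $\sigma_1$ normalize $\gen{x_0,x_1}$, which must then be $D$. We may take $x_0=b$ and $x_1=ab$. If $\sigma_0a\sigma_0=a^{-\ell}$, then $\ell^2\equiv1\pmod n$ and $\rho$ acts by $a\mapsto a^\ell$, $b\mapsto ab$. This gives $\M_1$.

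\emph{Case II.} After a shift, either $s=\sigma_0$, or $d$ is even and $s=\sigma_1$. If $s=\sigma_0$, then $u_{-1}u_0=u_0u_1$. Conjugating by powers of $\rho$ gives $g_k=g_0+k\alpha$, with $\alpha$ of order $d$. So $C=\gen\alpha\times\gen{g_0}$ and $n=d$. Since $A\ne\gen\alpha$, $n$ is even and $A=\gen{g_1}$. With $a=g_1$ and $b=x_0$ we get $\M_9$.

If $s=\sigma_1$, then $u_{-1}u_0=u_1u_2$. So the differences $g_{k+1}-g_k$ are alternately $\alpha=2g_1$ and $\beta=g_2-g_1$, and $\rho$ exchanges these. We have $\alpha\in A$, and hence $\beta\notin A$. Thus $A\ne C_0$, so $C$ is not cyclic and $2C=\gen{\alpha,2\beta}$ has order $n/2$. The conjugate elements $2\alpha,2\beta$ lie in $A$, so $2\beta=2\ell\alpha$ for some $\ell$. Therefore $\alpha$ has order $n/2$. This is also the order of $\beta\notin A$, so $4\mid n$. Applying $\rho$ twice gives $\ell^2\equiv1\pmod{n/4}$. Now $w=\beta-\ell\alpha$ is an involution outside $A$, $C=\gen{g_1}\times\gen w$, and $A=\gen{g_1+\delta w}$ with $\delta\in\{0,1\}$. With $a=g_1+\delta w$ and $b=ws$ we get $\M_{10}$.
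\end{proof}

\begin{lemma}\label{b}
In {\rm(b)}, $\M$ is equivalent to $\M_7$ or $\M_8$ in Case I. In Case II, $\M$ or $\M^P$ is equivalent to $\M_2$ or $\M_3$.
\end{lemma}

\begin{proof}
We shall use twice the following fact: if two elements of a cyclic group have the same order and differ by the involution, then that order is divisible by $4$.

\emph{Case I.} Shift so that $\eps(0)=+$. The reflections $\sigma_0,\sigma_2$ permute $X$ by conjugation and fix $x_0,x_1$ respectively. As in Lemma~\ref{a}, we may take $x_0=b$ and $x_1=ab$. Let $\sigma_0a\sigma_0=a^\lambda$ and $\sigma_2a\sigma_2=a^\mu$. Conjugation by $\sigma_1$ is the substitution in the proof of Lemma~\ref{exist}, so \eqref{phi} and \eqref{theta} hold with $\phi=\rho^2$.

Since $\sigma_0$ centralizes $a^{\lambda+1}$, the reflection $\sigma_2$ centralizes $\hat a^{\lambda+1}$. By \eqref{theta}, $(\lambda+1)(\mu-1)\equiv0\pmod n$. In the same way $(\mu+1)(\lambda-1)\equiv0$, and subtraction gives $2(\lambda-\mu)\equiv0$. Put $\ell=-\lambda$. If $\mu\equiv\lambda$, then \eqref{phi} gives $\M_7$, with $\gcd(\ell+1,n)>1$ because $x_1$ is not among the $x_{2i}$. Otherwise $\mu\equiv\lambda+n/2$, and $4\mid n$ as $\lambda$ and $\mu$ are odd. Then \eqref{phi} gives the sequence of $\M_8$. Both $\ell+1$ and $\ell+1+n/2$ have order $h$, so $4\mid h$. As $\ell+1$ is even and $h\mid\ell-1$, we get $8\mid n$ and $\ell\equiv1\pmod4$.

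\emph{Case II.} Since $s$ preserves the signs, we may take $s=\sigma_0$, with $g_0\notin A$. By Petrie duality let $\eps(0)=+$. We have $u_{-1}u_0=u_0u_1$ and $u_{-2}u_0=u_0u_2$. Conjugating the latter by $\rho$ gives $u_{-1}u_{-3}=u_1u_{-1}$. Conjugating all three relations by powers of $\rho^2$ and writing $g=g_1$, we obtain
\[
g_{2i+1}=(2i+1)g,\qquad g_{2i}=g_0+i(2g+w),\qquad\text{where }2w=0.
\]
Both $2g$ and $2g+w$ have order $h$. No odd multiple of $g$ is zero, so $g$ has order $d$.

We claim that $g_0,g_2\notin\gen g$. For $d>4$ this holds because they are neither odd multiples of $g$ nor elements of $C_0$. For $d=4$ both are involutions; suppose for instance that $g_0=2g$. Then the vertices $x_0,x_1$ are adjacent, hence so are $x_1,x_2$. The element $g_2-g$ of order $4$ is then $\pm g$, so $g_2\in\{0,g_0\}$, which is impossible.

As $C$ has at most three involutions, it follows that $C=\gen g\times\gen{g_0}$, $n=d$ and $w\in\{0,hg\}$. If $w\ne0$, then $4\mid h$. The subgroup $\gen{g+g_0}$ contains no $g_k$, so $A=\gen g$. With $a=g$ and $b=x_0$ we get $\M_2$ or $\M_3$.
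\end{proof}

\begin{lemma}\label{c}
In {\rm(c)}, $\M$ is equivalent to $\M_{11}$ in Case I, and to $\M_4$ or $\M_4^P$ in Case II.
\end{lemma}

\begin{proof}
The only reflection preserving the signs is $\sigma_1$. In both cases $H=D\gen{\sigma_1}$ is a subgroup of index $4$ containing all $u_k$. Label the coset $\rho^iH$ by $i$. From $t_0\rho^iH=\rho^it_{-i}H$ we find that $t_0$ acts as $(1\,2)$, and so $t_1$ acts as $(2\,3)$. Thus $3$ divides the order of $t_0t_1\in C$, and $3\mid n$.

In Case I we have $x_1x_3=z$, and conjugation by $\sigma_1$ gives $x_0x_2=z$. So $A=\gen{x_1x_0,z}$. Either $x_1x_0$ generates $A$, or $n\equiv2\pmod4$ and it generates $\gen{a^2}$. This gives $\M_{11}$.

In Case II we have $g_0=-g_1$ and $g_2=-g_3$, and $g_3-g_1$ is an involution. Shifting by $2$ and taking the Petrie dual if necessary, we may assume that $g_1\in A$. Then $A=\gen{g_1}$, and with $a=g_1$ and $b=x_2$ we get $\M_4^P$.
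\end{proof}

\begin{lemma}\label{d}
In {\rm(d)}, $\M$ is equivalent to $\M_{12}$ in Case I, and to $\M_5^P$ or $\M_6$ in Case II.
\end{lemma}

\begin{proof}
Put $y_k=u_ku_{k+3}=t_kt_{k+3}\in C$. Then $\rho y_k\rho^{-1}=y_{k+1}$ and $y_{k+3}=y_k^{-1}$.

\emph{Case I.} The group $K$ normalizes $\gen{y_0}$, so $y_{k+2}=y_k$ and $y_{k+1}=y_k^{-1}$. Write $x_0=b$, $x_2=a^eb$ and $x_3=a^fb$. Then $x_5=a^fx_2$ and $x_1=a^fx_4$. The relation $u_5u_0u_5=u_1u_2u_3$ gives $x_4=a^{3e}b$, and its conjugate by $\sigma_0$ gives $8e\equiv0\pmod n$. Since $x_2\ne x_4$, the order of $e$ in $\ZZ_n$ is $4$ or $8$. The reflection $\sigma_0$ cubes $a^e$ and fixes $a^f$, so the order of $f$ is not divisible by $4$. As $e$ and $f$ generate $\ZZ_n$, we have $n=4m$ or $8m$ with $m$ odd, where $e$ has order $n/m$ and $f$ has order $m$ or $2m$.

If $n=4m$ and $f$ has order $2m$, then $t_1t_2=a^{2e+f}\in\gen{y_0}$. Hence $t_0t_1\in\gen{y_0}$ and $t_0\in D$, a contradiction. In the other three cases an automorphism of $D$ gives $\M_{12}$.

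\emph{Case II.} Here $s=\sigma_0$ or $\sigma_3$, and these coincide if $d=3$. Suppose that $d=6$ and $s=\sigma_0$. The relations $u_0u_k=u_{-k}u_0$ show that $t_0$ commutes with every $t_k$. So the $t_k$ generate an elementary abelian normal subgroup $T$, which is vertex-transitive and hence has order $2n$. Each $2g_k=u_ku_{-k}$ lies in $T$, so $4C=0$ and $n\le4$. But $\rho$ induces an automorphism of $T$ of order $6$, and $\mathrm{GL}(3,2)$ has no such element.

Thus $s=\sigma_3$, so $g_2=-g_1$, $g_3=-g_0$ and $g_4=-g_5$. The relation in (d) says that $w=g_5-g_1$ is an involution. Then $y_1=2g_1+w=-y_2$, so $\rho$ inverts $y_1$ and $2g_0=y_0=-y_1$. Hence $w=2(g_0+g_1)\in A$, that is, $w=z$. If $z\in\gen{y_1}$, then $\rho^2$ centralizes $z=t_5t_1$, so $t_5t_1=t_1t_3=t_3t_1$, which is absurd. Therefore $y_1\in A$ has odd order. We have $C=\gen{g_0,g_1}$, and exactly one of $g_0,g_1$ lies in $A$.

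If $g_1\in A$, then $A=\gen{g_1,z}$. From $2g_1=y_1+z$ we get $A=\gen{g_1}$ and $n\equiv4\pmod8$. With $a=g_1$ and $b=x_0$ we obtain $\M_5^P$. If $g_0\in A$, then $A=\gen{g_0,z}$. The order of $g_0$ is even, by Lemma~\ref{first}(3) if $d=6$ and because $g_0=-g_0$ if $d=3$. So $A=\gen{g_0}$ and $n\equiv2\pmod4$. With $a=g_0$ and $b=x_1$ we obtain $\M_6$.
\end{proof}

Lemmas~\ref{exist}--\ref{d} prove Theorem~\ref{main}.

\section{Proof of Theorem~\ref{count}}

\emph{Orientability.} A map is orientable exactly when every closed walk uses an even number of twisted edges. Equivalently, some homomorphism $D\to\{\pm1\}$ takes the value $-1$ on the twisted generators and $1$ on the others. There are at most four homomorphisms. Testing them against Theorem~\ref{main} leaves $\M_7$, $\M_7^P$ and $\M_4^P$ for odd $n$, then $\M_6^P$, and $\M_{11}$ and $\M_{11}^P$ with $f=1$. Each of $\M_7$ and $\M_{11}$ is equivalent to its Petrie dual, by a shift of subscripts. This gives the stated list.

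\medskip
\emph{Coincidences.} By flag-transitivity, two regular maps of the same valency $d\ge3$ are isomorphic exactly when some isomorphism of their groups respects the symbols $t_k$ and $\sigma_k$. Let $T^+$ be the group generated by the products $t_kt_l$.

(i) If in Case II the group $C_0$ is cyclic of index $2$, then the $u_k$ generate another vertex-regular group $D_n$, for which the map is in Case I with the same signs. By Lemmas~\ref{a} and~\ref{b} this applies to $\M_2$, $\M_3$ and $\M_9$. It also applies to $\M_5^P$, where $C_0=\gen{g_0+g_1}\times\gen{y_1}$. So these four families and their Petrie duals may be discarded.

(ii) For $3\mid n$ the group $\Gamma/\gen{g^n}$ of Lemma~\ref{exist}, with $D=\gen{g,w\sigma_1}$, gives $\M_4^P$. So $\M_{11}$ with $f=2$ is isomorphic to $\M_4^P$. For even $n$, the automorphism of this group that fixes $V$ and $\sigma_1$ elementwise and takes $g$ to $gw$ sends $t_0$ to $t_2'$. Composing with conjugation by $\rho^2$ gives $\M_4\cong\M_4^P$.

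(iii) For $\M_1$ and $\M_{10}$ we have $G=U\rtimes K$, where $U$ is the generalized dihedral group over $T^+=\gen{\alpha,\beta}$, with $\alpha=t_1t_0$ and $\beta=t_2t_1$. The map is determined by the relations between $\alpha$ and $\beta$, and conversely. For $\M_1$, $T^+$ is cyclic and $\beta=\alpha^\ell$. For $\M_{10}$ it is the non-cyclic group \eqref{ten}. So the isomorphism classes correspond to $\ell$ modulo $n$ and to $\ell$ modulo $n/4$ respectively.

These maps are isomorphic to their Petrie duals. Indeed, the products $t'_{k+1}t'_k$ are alternately the commuting elements $\alpha'=\beta^{-1}\rho^2$ and $\beta'=\alpha^{-1}\rho^2$. If $\alpha^i\beta^j=1$, then $\beta^i\alpha^j=1$, so $t_{2(i+j)}=t_0$ and $\alpha'^i\beta'^j=1$. Hence $t_k\mapsto t_k'$ extends to an automorphism of $G$ fixing $K$ elementwise.

(iv) By Lemma~\ref{b}, the union of the families $\M_7$ and $\M_8$ is closed under Petrie duality. Its members are pairwise non-isomorphic, because $a=t_1't_0$ and so $\lambda$ and $\mu$ are invariants. The element $t_0t_1=a^{-1}\sigma_2$ inverts $t_2t_0=a^{1-\mu}$, which has order $h$. So for $d>4$ the group $T^+$ is non-abelian, and the map does not occur in (iii).

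Valency $4$ occurs only for $\M_7$ with $4\mid n$ and $\ell=n/2-1$. Then $T^+=\gen{\alpha,z}$ has order $n$, with $\alpha=\sigma_2a$ and $\beta=z\alpha^{-1}$. The map is isomorphic to a map $\M_1$ if $T^+$ is cyclic, and to $\M_{10}$ with $\ell=-1$ otherwise. Valency $2$ occurs only for $\M_7$ with $\ell=-1$. This is isomorphic to the spherical cycle in $\M_1$ exactly when $n$ is even.

(v) For $3\mid n$, the families $\M_4$, $\M_{11}$ and their Petrie duals give exactly two maps, by (ii), one orientable and one not. They have valency $4$. They do not occur in (iii) or (iv), since $t_0t_1$ and $t_1t_2$ act as non-commuting $3$-cycles on the cosets in Lemma~\ref{c}.

(vi) In $\M_6$ and $\M_{12}$ the element $t_0t_2$ has order $2$ or $4$, whereas it has order $3$ in the maps of valency $3$ or $6$ in (iii) and (iv). So these maps and their Petrie duals have not yet been counted. Orientability separates $\M_6$ from $\M_6^P$. In $\M_{12}$ the element $t_0't_2'$ maps to $\rho^{-4}$ modulo $R\times Q$, so its order is divisible by $3$. Thus no map $\M_{12}$ is isomorphic to a map $\M_{12}^P$. For $n=8m$, the order of $t_0t_3$ separates the two values of $f$. Altogether we get $2$, $2$ and $4$ maps for $e=1,2,3$ respectively.

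\medskip
\emph{The count.} Let $\varrho(n)$ be the number of square roots of $1$ modulo $n$. It equals $2^r$, $2^{r+1}$ or $2^{r+2}$ according as $e\le1$, $e=2$ or $e\ge3$. The family $\M_1$ contributes $\varrho(n)$ maps, and $\M_{10}$ contributes $\varrho(n/4)$ if $e\ge2$. The family $\M_7$ contributes $\varrho(n)-1$ further maps if $e\le1$ and $\varrho(n)-2$ if $e\ge2$. The family $\M_8$ contributes $\varrho(n)/2$ if $e\ge3$. Adding the maps in (v) and (vi) gives the table. \qed

\end{document}
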